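\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbb D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cX}{\mathcal X}
\newcommand{\cC}{\mathcal C}
\newcommand{\dd}{\,\mathrm d}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Cavitation in aggregation-diffusion equations]{Cavitation of stable patterns in nonlinear nonlocal aggregation-diffusion equations}
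\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the stable stationary solutions of aggregation equations with porous medium diffusion of exponent $m>2$, on the torus of any dimension and for an arbitrary interaction potential. We prove that the minimum of every nonconstant stable state lies below an explicit threshold, with an optimal constant. If $m\le 3$, or if the potential has no positive Fourier coefficient, the threshold is zero and translation symmetry cannot be broken without creating vacuum. This follows from a criterion for general entropies, sharp up to a borderline case, which ties the absence of stable positive patterns to a log-concavity condition. Its proof sums the second variation over a family of holomorphic test functions. We then describe the jump at the phase transition and show that, in the two cases above, generic positive solutions either become flat or lose positivity in infinite time. Finally, we estimate the jump as $m\to\infty$.
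\end{abstract}

\maketitle

\section{Introduction}

This paper is about the patterns that can be sustained by the aggregation-diffusion equation
\begin{equation}\label{eq:pde}
\partial_t\rho=\beta^{-1}\Delta\rho^m+\nabla\cdot(\rho\nabla W\star\rho),\qquad (x,t)\in\Omega\times(0,\infty).
\end{equation}
Here $\rho$ is a probability density on the torus $\Omega=\T^d$, whose measure is normalised to one, $m>1$ is the diffusion exponent, $W\in C^2(\Omega)$ is an even potential of mean zero, and $\beta>0$ is the strength of the interaction. The equation is the Wasserstein gradient flow of the free energy
\begin{equation}\label{eq:F}
\cF^m_\beta(\rho)=\frac{\beta^{-1}}{m-1}\Big(\int_\Omega\rho^m\dd x-1\Big)+\frac12\iint_{\Omega\times\Omega}W(x-y)\rho(x)\rho(y)\dd x\dd y .
\end{equation}
It models populations in which local crowding competes with nonlocal attraction and repulsion; see the survey \cite{CCY}.

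The flat state $\rho_\infty=1$ minimises \eqref{eq:F} for small $\beta$, and the basic problem is to say what replaces it as $\beta$ grows. For linear diffusion, studied in \cite{CP,CGPS}, all stationary solutions are positive. Degenerate diffusion allows two quite different outcomes. The new phase may be a smooth positive modulation of the flat state, or the medium may \emph{cavitate}, that is, open up regions of vacuum.

After the work \cite{CKY} on weak interactions, and \cite{CCWWZ} on a one-dimensional Keller--Segel model with $m=2$, a theory for general $W$ and $m$ was developed by Carrillo and Gvalani \cite{CG}. They showed that a phase transition occurs exactly when $W$ has a negative Fourier coefficient, that it is discontinuous for $2\le m\le3$, and that it can be continuous for $m=4$. Their simulations for the cosine potential \cite[Section 7.1]{CG} led them to conjecture that, for this potential and all $m\ge2$, the transition is discontinuous and is tied to the appearance of vacuum. The cosine potential is special, because its stationary solutions form an explicit one-parameter family. That family was studied in the physics literature by Chavanis and Campa \cite{ChC}. The corresponding model on spheres has been analysed by Fetecau, Park and Vaidya \cite{FPV} and by Fetecau and Park \cite{FP}, who determine its ground states and bifurcations. For a general potential the stationary solutions are unknown, and expansions about the flat state only see those of small amplitude.

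Our goal is a result that applies to all potentials and to stationary solutions of any amplitude. We prove that, for $m>2$, \emph{every nonconstant stable stationary solution of \eqref{eq:pde} satisfies}
\begin{equation}\label{eq:main}
\min_\Omega\rho^{\,m-2}\ \le\ \frac{(m-3)_+}{m}\,\beta\,\max_{k\in\Z^d}\hat W(k),
\end{equation}
and that the constant cannot be lowered. The right-hand side vanishes in two important cases: for every potential when $2<m\le3$, and for every $m>2$ when $\hat W\le0$. The second case includes the cosine, attractive periodised Gaussians, and any other negative definite kernel. In both cases we show that $\rho$ vanishes on a set of positive measure. The link between patterns and vacuum seen in \cite{CG} is therefore independent of the dimension and of the shape of the kernel.

Inequality \eqref{eq:main} comes from a statement about a general convex entropy $f$. Absorb $\beta$ into $W$ and fix $\lambda\ge0$. If $f''+\lambda$ is strictly log-concave on an interval of densities, then no potential with $\hat W\le\lambda$ has a stable pattern with values in that interval. If $f''+\lambda$ is not log-concave there, then some such potential does.

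This is a counterpart, for nonlocal problems with conserved mass, of the theorems of Casten--Holland \cite{CH} and Matano \cite{Ma} on the absence of stable patterns in reaction-diffusion equations. Their methods are not available here. There is no maximum principle, and a mass constraint is known to stabilise patterns (cf.\ \cite{GM}). The closest earlier argument we know is that of Laugesen and Pugh \cite{LP} for thin film equations, who test the second variation with the second derivative of the steady state. For a positive stationary solution of \eqref{eq:pde} that test gives $\frac13\int f^{(4)}(\rho)(\partial_i\rho)^4$, which has the right sign for $2<m<3$ and the wrong sign for $m>3$. We instead sum the second variation over an infinite family of perturbations, in the spirit of Lawson and Simons \cite{LS}. The family is built from Szeg\H o's outer function for the weight $f''(\rho)+\lambda$, and the sum is controlled by Jensen's inequality for the Poisson kernel.

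The general instability theorem is stated in Section \ref{sec:crit}. Its proof is independent of the applications and is postponed to Section \ref{sec:proof}. The results are arranged as follows.
\begin{enumerate}
\item The criterion for general entropies is contained in Theorems \ref{thm:abstract} and \ref{thm:crit}.
\item The bound \eqref{eq:main}, its optimality and the existence of vacuum are in Theorem \ref{thm:main}. For local minimisers and smooth $W$, the vacuum contains an open set by Proposition \ref{prop:open}.
\item The consequences for phase transitions are in Theorem \ref{thm:pt}, and those for the long-time behaviour of \eqref{eq:pde} are in Theorem \ref{thm:dyn}.
\item Proposition \ref{prop:mesa} addresses a question of \cite[Section 7.2]{CG} on the continuity of transitions as $m\to\infty$.
\end{enumerate}
We do not determine the shape of the vacuum set. Nor do we decide the order of the transition when $m<2$, or when the repulsion is so strong that \eqref{eq:main} gives no information.

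\section{Preliminaries and notation}\label{sec:prelim}

We take $\T=\R/2\pi\Z$ and give both $\T$ and $\Omega=\T^d$ total measure one. A torus of side $L$ with Lebesgue measure, as in \cite{CG}, reduces to this case after rescaling and replacing $\beta$ by $\beta L^{d(m-1)}$. Fourier coefficients are $\hat u(k)=\int u\,e^{-ik\cdot x}\dd x$. Since $W$ is even and has mean zero, $\hat W$ is real and
\[
\Lambda:=\max_{k\in\Z^d}\hat W(k)\ge0,\qquad \mu:=-\min_{k\in\Z^d}\hat W(k)\ge0 .
\]
Except in Section \ref{sec:crit} we write $f(s)=s^m/(m-1)$, so that $f''(s)=ms^{m-2}$. For $m>2$ we define the threshold density
\begin{equation}\label{eq:rhostar}
\rho_*=\rho_*(\beta):=\Big(\frac{(m-3)_+\,\beta\Lambda}{m}\Big)^{\frac1{m-2}} .
\end{equation}
Thus $\rho_*=0$ if and only if $m\le3$ or $\hat W\le0$.

\begin{defn}\label{def:stable}
A \emph{stationary solution} is a continuous probability density $\rho$ such that $f'(\rho)+\beta W\star\rho$ is constant on each connected component of $\{\rho>0\}$. Let $m\ge2$ or $\rho>0$. We call $\rho$ \emph{stable} if
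\[
Q_\rho(\xi):=\int_\Omega f''(\rho)\,\xi^2\dd x+\beta\int_\Omega\xi\,W\star\xi\dd x\ \ge0
\]
for every $\xi\in L^2(\Omega)$ that has mean zero and vanishes a.e.\ on $\{\rho=0\}$.
\end{defn}

The stationary weak solutions of \eqref{eq:pde} are of this form by \cite[Theorem 3.3 and Proposition 4.1]{CG}. The flat state is stable if and only if $\beta\le\beta_\sharp:=m/\mu$. By a \emph{local minimiser} we mean a continuous density which minimises the energy among all densities of the same mass in an $L^\infty$-neighbourhood.

\begin{lemma}\label{lem:min}
Let $m\ge2$. A local minimiser $\rho$ of $\cF^m_\beta$ is a stable stationary solution, and $f'(\rho)+\beta W\star\rho$ is constant on the whole of $\{\rho>0\}$.
\end{lemma}

\begin{proof}
Let $\xi$ be bounded, of mean zero and supported in $\{\rho\ge\delta\}$ for some $\delta>0$. Then $\rho+t\xi$ is admissible for small $|t|$. The first variation gives the last assertion, and the second variation gives $Q_\rho(\xi)\ge0$. Such $\xi$ are $L^2$-dense among those in Definition \ref{def:stable}, and $Q_\rho$ is continuous on $L^2$.
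\end{proof}

\section{A criterion for the existence of stable patterns}\label{sec:crit}

The only feature of the torus that we need is the action of a circle, so we state the instability theorem in that generality. Let $X$ be a compact metric space with a Borel probability measure, and let $(\theta,x)\mapsto\theta\cdot x$ be a continuous measure-preserving action of $\T$ on $X$. For a function $u$ on $X$ we write
\[
u_x(\theta):=u(\theta\cdot x)
\]
for its restriction to the orbit of $x$. Let $A$ be a bounded, self-adjoint, \emph{nonnegative} operator on the real space $L^2(X)$ which commutes with the action.

\begin{theorem}[Instability]\label{thm:abstract}
Let $\Phi\in C^1([a,b])\cap C^2((a,b])$, and assume that $g:=\Phi'$ is positive and $\log g$ is strictly concave on $(a,b]$. Let $\rho:X\to[a,b]$ be continuous, set $v:=\Phi(\rho)$, and assume that
\begin{enumerate}[label=\textup{(H\arabic*)}]
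\item $\min\rho>a$, or $g$ is nondecreasing;
\item for a.e.\ $x$ the function $v_x$ is Lipschitz, with a constant independent of $x$;
\item for a.e.\ $x$ at least one of the functions $\rho_x$ and $(v-A\rho)_x$ is constant.
\end{enumerate}
If $\rho_x$ is nonconstant for a set of $x$ of positive measure, then there is $\xi\in L^2(X)$ such that
\[
\int_X g(\rho)\,\xi^2\dd x<\langle A\xi,\xi\rangle .
\]
Moreover $\xi$ has mean zero on almost every orbit, and $\xi(x)=0$ whenever $\rho_x$ is constant.
\end{theorem}

The proof is in Section \ref{sec:proof}. We now show that log-concavity is the right hypothesis. Let $J$ be an open interval, let $f\in C^4(J)$ with $f''>0$, and consider
\[
\cE_W(\rho)=\int_\Omega f(\rho)\dd x+\frac12\int_\Omega\rho\,W\star\rho\dd x
\]
at fixed mass. By a \emph{stable pattern} we mean a nonconstant continuous function $\rho:\Omega\to J$ such that $f'(\rho)+W\star\rho$ is constant and $\int f''(\rho)\xi^2+\int\xi\,W\star\xi\ge0$ for all $\xi\in L^2(\Omega)$ of mean zero.

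\begin{theorem}[Existence of stable patterns]\label{thm:crit}
Let $\lambda\ge0$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\log(f''+\lambda)$ is strictly concave on $J$, then no potential with $\hat W\le\lambda$ admits a stable pattern.
\item Suppose that $(\log(f''+\lambda))''(s)>0$ for some $s\in J$. Then there are trigonometric polynomials $W_j$ with $\max\hat W_j=\lambda$, and nonconstant local minimisers $\rho_j$ of $\cE_{W_j}$ with mean $s$, such that $\rho_j\to s$ uniformly. In particular the $\rho_j$ are stable patterns.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Let $\rho$ be a stable pattern. It is of class $C^2$ and depends nontrivially on some coordinate. Let $\T$ act by translation in that coordinate, and put
\[
\Phi(s)=f'(s)+\lambda s,\qquad A\xi=\lambda\xi-W\star\xi .
\]
Then $A\ge0$ and $\Phi(\rho)-A\rho$ is constant. Theorem \ref{thm:abstract}, on an interval $[a,b]\subset J$ with $a<\min\rho$, gives $\xi$ of mean zero with $\int f''(\rho)\xi^2+\int\xi\,W\star\xi<0$. This is a contradiction.

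(b) We use the classical Landau expansion. Let
\[
W_\kappa(x)=-2\kappa\cos x_1+2\lambda\cos2x_1,\qquad \kappa_0:=f''(s).
\]
After a translation, any function $\eta$ of mean zero can be written as $\eta=a_1\cos x_1+a_2\cos2x_1+\zeta$, where $\zeta$ is orthogonal to $1$, $\cos x_1$, $\sin x_1$ and $\cos2x_1$. Its interaction energy is at least $-\kappa a_1^2/4+\lambda a_2^2/4$. Set $N=a_1^4+a_2^2+\|\zeta\|_{L^2}^2$. As $\|\eta\|_{L^\infty}\to0$ we have
\[
\int\eta^3=\tfrac34a_1^2a_2+o(N),\qquad\int\eta^4=\tfrac38a_1^4+o(N).
\]
Hence, with the derivatives of $f$ evaluated at $s$,
\begin{equation}\label{eq:landau}
\cE_{W_{\kappa_0}}(s+\eta)-\cE_{W_{\kappa_0}}(s)\ge\frac{f''+\lambda}{4}a_2^2+\frac{f'''}{8}a_1^2a_2+\frac{f^{(4)}}{64}a_1^4+\frac{f''}{2}\|\zeta\|_{L^2}^2-o(N).
\end{equation}
The first three terms are a positive definite form in $(a_2,a_1^2)$ exactly when $(f''+\lambda)f^{(4)}>(f''')^2$, which is our hypothesis. So for some small $\delta>0$ the constant $s$ is the unique minimiser of $\cE_{W_{\kappa_0}}$ on
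\[
\mathcal B=\Big\{\rho:\ \int\rho=s,\ |\rho-s|\le\delta\Big\}.
\]

The set $\mathcal B$ is weakly compact in $L^2$ and the energy is weakly lower semicontinuous on it. For $\kappa>\kappa_0$ let $\rho_\kappa$ minimise $\cE_{W_\kappa}$ on $\mathcal B$. It is nonconstant, because the second variation at $s$ is negative in the direction $\cos x_1$. As $\kappa\downarrow\kappa_0$, every weak limit of $\rho_\kappa$ minimises $\cE_{W_{\kappa_0}}$. Therefore $\rho_\kappa\rightharpoonup s$, and $W_\kappa\star\rho_\kappa\to0$ uniformly. The Euler--Lagrange condition reads
\[
\rho_\kappa=\Psi(C_\kappa-W_\kappa\star\rho_\kappa),
\]
where $\Psi$ is the inverse of $f'|_{[s-\delta,s+\delta]}$, extended by constants. As $\Psi$ is Lipschitz, $\rho_\kappa$ is continuous and its oscillation tends to zero. So $\rho_\kappa\to s$ uniformly, and $\rho_\kappa$ is a local minimiser for $\kappa$ close to $\kappa_0$.
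\end{proof}

\begin{remark}\label{rem:exp}
Strictness cannot be dropped in (a). Take $d=1$, $f(s)=e^s$, $\lambda=0$ and $W=-2\cos x$. If $\rho$ is bounded with mean zero and $\rho_+(z)=\sum_{k\ge1}\hat\rho(k)z^k$, then
\[
\int e^\rho=\|e^{\rho_+}\|_{L^2(\T)}^2\ge1+|\hat\rho(1)|^2 .
\]
So $\cE_W\ge1$, with equality for all the functions $\rho=\log|1+re^{ix}|^2$, $0\le r<1$. This borderline case is what suggests the use of outer functions in Section \ref{sec:proof}.
\end{remark}

\section{Stable stationary solutions and vacuum}\label{sec:vac}

We return to \eqref{eq:pde} and prove the main result.

\begin{theorem}[Cavitation]\label{thm:main}
Let $m>2$, $\beta>0$, and let $\rho\ne\rho_\infty$ be a stable stationary solution.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $m\le3$ or $\hat W\le0$, then $\{\rho=0\}$ has positive measure. More precisely, if $\ell\in\Z^d$ and $\{\rho=0\}$ is invariant up to a null set under the translations $x\mapsto x+\theta\ell$, then $\rho$ is invariant under them.
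\item If $m>3$ and $\Lambda>0$, then $\min\rho<\rho_*$.
\end{enumerate}
For each $m>3$, statement \textup{(b)} becomes false if $m-3$ is replaced in \eqref{eq:rhostar} by a smaller constant. For each $1<m<2$ there is a potential with $\hat W\le0$ that admits a positive, nonconstant, stable stationary solution.
\end{theorem}

\begin{proof}
Put $\lambda=\beta\Lambda$ and
\[
\Phi(s)=f'(s)+\lambda s,\qquad g(s)=ms^{m-2}+\lambda,\qquad A\xi=\lambda\xi-\beta W\star\xi .
\]
Then $A\ge0$, the function $g$ is increasing, so that (H1) holds, and
\[
Q_\rho(\xi)=\int g(\rho)\xi^2-\langle A\xi,\xi\rangle,\qquad\Phi(\rho)-A\rho=f'(\rho)+\beta W\star\rho .
\]
A direct computation gives
\begin{equation}\label{eq:gg}
gg''-(g')^2=m(m-2)s^{m-4}\big((m-3)\lambda-ms^{m-2}\big).
\end{equation}
Thus $\log g$ is strictly concave on $(\rho_*,\infty)$. We shall apply Theorem \ref{thm:abstract} with $[a,b]=[\rho_*,\max\rho]$.

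(b) Suppose that $\min\rho\ge\rho_*>0$. Then $f'(\rho)+\beta W\star\rho$ is constant and $\rho\in C^2$, so (H2) and (H3) hold for translations in any coordinate. Choosing a coordinate on which $\rho$ depends, we obtain $\xi$ of mean zero with $Q_\rho(\xi)<0$, a contradiction.

(a) Now $\rho_*=0$. It is enough to prove the second assertion, since a null set is invariant up to a null set under all translations. Let $\theta\cdot x=x+\theta\ell$. The pressure $p:=f'(\rho)$ is continuous, and $|\nabla p|\le\beta\|\nabla W\|_{L^\infty}$ on $\{p>0\}$, so $p$ is Lipschitz on $\Omega$.

By Fubini's theorem and continuity, for a.e.\ $x$ either $\rho_x\equiv0$ or $\rho_x>0$ a.e.\ on $\T$. In the second case $(p+\beta W\star\rho)_x$ is Lipschitz and locally constant on an open set of full measure, hence constant. This proves (H3).

If $\lambda=0$, then $v=p$ and (H2) holds. If $\lambda>0$, then $m\le3$. By the previous paragraph, for a.e.\ $x$ the function $p_x$ is nonnegative and of class $C^2$, with $|p_x''|\le C$ for a constant independent of $x$. It follows that $|p_x'|^2\le2Cp_x$, so $\sqrt{p_x}$ is uniformly Lipschitz. Since $\rho$ is a multiple of $(\sqrt p)^{2/(m-1)}$ and $2/(m-1)\ge1$, we obtain (H2) again.

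If $\rho$ were not invariant, Theorem \ref{thm:abstract} would give $\xi$ of mean zero, with $Q_\rho(\xi)<0$, which vanishes on $\{x:\rho_x\equiv0\}$. This set agrees a.e.\ with $\{\rho=0\}$, so $\rho$ would not be stable.

For the last two statements we apply Theorem \ref{thm:crit}(b) with $s=1$ and $\beta=1$. By \eqref{eq:gg}, its hypothesis holds for $1<m<2$ with $\lambda=0$, and for $m>3$ with any $\lambda>m/(m-3)$. In the latter case $\min\rho_j\to1$, while $\rho_*\to1$ as $\lambda\downarrow m/(m-3)$.
\end{proof}

For smooth potentials we can go further and show that minimisers have a genuine free boundary.

\begin{proposition}\label{prop:open}
Let $m>2$ and $W\in C^\infty(\Omega)$, and assume that $m\le3$ or $\hat W\le0$. Then every local minimiser $\rho\ne\rho_\infty$ of $\cF_\beta^m$ vanishes on a nonempty open set.
\end{proposition}

\begin{proof}
Suppose that $\{\rho>0\}$ is dense. By Lemma \ref{lem:min} and continuity, $p=f'(\rho)=C-\beta W\star\rho$ on all of $\Omega$, so $p$ is smooth. As in the previous proof, (H1)--(H3) hold, and there is $\xi\in L^2(\Omega)$ of mean zero with $Q_\rho(\xi)<0$. It need not vanish on $Z=\{\rho=0\}$. We show that its restriction to $Z$ can be moved into $\{\rho>0\}$ at no cost.

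Let $x_0\in Z$ be a point of Lebesgue density one of $Z$. Then $p$ vanishes to infinite order at $x_0$. Fix an integer $k$ with $k(m-2)/(m-1)>d$, and take $x_j\to x_0$ with $p(x_j)>0$. The quantity $r^{-k}\sup_{B_r(x_j)}p$ tends to infinity as $r\to0$, and it is less than one at $r=|x_j-x_0|$ for large $j$. It therefore equals one at some $r_j<|x_j-x_0|$.

The functions $y\mapsto r_j^{-k}p(x_j+r_jy)$ have supremum one on the unit ball, and their derivatives of order $k+1$ are $O(r_j)$. By interpolation they are uniformly Lipschitz there. Hence $B_{r_j}(x_j)$ contains a ball of radius $cr_j$ on which $0<p\le r_j^k$. Its normalised indicator function $\varphi_j$ satisfies
\[
\varphi_j\rightharpoonup\delta_{x_0},\qquad\int f''(\rho)\varphi_j^2\le Cr_j^{\,k\frac{m-2}{m-1}-d}\to0 .
\]

Almost every point of $Z$ is a density point. So the measure $\xi\mathbf 1_Z\dd x$ is a weak limit of finite combinations of Dirac masses at density points, with the same total mass and bounded total variation. In $\xi$, replace $\xi\mathbf 1_Z$ by such a combination, and then replace each Dirac mass by the corresponding $\varphi_j$. The resulting functions have mean zero and vanish on $Z$. Since $W$ is continuous and $f''(0)=0$, their values of $Q_\rho$ come arbitrarily close to $Q_\rho(\xi)<0$. This contradicts Lemma \ref{lem:min}.
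\end{proof}

\begin{remark}
The exponent $m=2$ is elementary, because $Q_\rho(\xi)=\sum_k(2+\beta\hat W(k))|\hat\xi(k)|^2$. A nonconstant stationary solution that is positive a.e.\ exists only if $2+\beta\hat W(k)=0$ for some $k$. It is therefore stable only at $\beta=\beta_\sharp$, where one finds the degenerate family of minimisers of \cite[Proposition 5.22]{CG}.
\end{remark}

\begin{remark}
If $m>2$ and $\hat W\le0$, every branch bifurcating from the flat state is unstable for as long as it remains positive. This differs from \cite[Remark 4.6]{CG}, which predicts a supercritical branch for all $m>3$. The formula used there omits the contribution of the second harmonic, which is the term $a_1^2a_2$ in \eqref{eq:landau}.
\end{remark}

\begin{remark}
The proof of Theorem \ref{thm:main}(a),(b) applies unchanged to a $C^2$ rotation-invariant kernel of mean zero on a sphere. One uses rotations in $2$-planes, and $\Lambda$ is the largest eigenvalue of the kernel. Also, when $\hat W\le0$, the proof only needs $W\star\rho$ to be Lipschitz. It therefore covers $W\in W^{1,1}(\Omega)$, and in particular the Newtonian and Bessel potentials of the Keller--Segel model.
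\end{remark}

\section{Phase transitions and long-time behaviour}\label{sec:pt}

We recall some facts from \cite[Theorem 5.3, Lemma 5.4 and Proposition 5.12]{CG}. They are stated there for potentials that are even in each coordinate, but the proofs only need $W(-x)=W(x)$. Minimisers of $\cF^m_\beta$ exist, and they form a relatively compact subset of $C^0(\Omega)$ when $\beta$ ranges over a compact subset of $(0,\infty)$. If $\mu>0$, there is a \emph{transition point} $\beta_c\in(0,\beta_\sharp]$. This means that $\rho_\infty$ is the only minimiser for $\beta<\beta_c$, that it is still a minimiser at $\beta_c$, and that there are nonconstant minimisers for $\beta>\beta_c$. The transition is \emph{discontinuous} if there is already a nonconstant minimiser at $\beta_c$.

\begin{theorem}[The jump at the transition]\label{thm:pt}
Let $m>2$, $\mu>0$ and $(m-3)\Lambda<\mu$. Then the transition is discontinuous, and every nonconstant minimiser at $\beta_c$ satisfies
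\[
\min_\Omega\rho\le\Big(\frac{(m-3)_+\Lambda}{\mu}\Big)^{\frac1{m-2}}<1 .
\]
If $m\le3$ or $\hat W\le0$, then for every $\beta\ge\beta_c$ all nonconstant minimisers vanish on a set of positive measure, and on a nonempty open set if $W$ is smooth.
\end{theorem}

\begin{proof}
Take $\beta_j\downarrow\beta_c$ and nonconstant minimisers $\rho_j$ of $\cF^m_{\beta_j}$. Along a subsequence they converge uniformly to some $\rho$. Passing to the limit in $\cF^m_{\beta_j}(\rho_j)\le\cF^m_{\beta_j}(\rho_\infty)$ shows that $\rho$ is a minimiser at $\beta_c$. By Lemma \ref{lem:min} and Theorem \ref{thm:main}, $\min\rho_j\le\rho_*(\beta_j)$. Hence
\[
\min\rho\le\rho_*(\beta_c)\le\rho_*(\beta_\sharp)=\big((m-3)_+\Lambda/\mu\big)^{\frac1{m-2}}<1,
\]
and $\rho$ is nonconstant. The other assertions follow by applying Theorem \ref{thm:main} and Proposition \ref{prop:open} to any nonconstant minimiser.
\end{proof}

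The bound involves $W$ only through the ratio $\Lambda/\mu$, and has no further dependence on the dimension or on the size of the torus.

We turn to the dynamics. Fix $\alpha\in(0,1)$ and let
\[
\cX=\Big\{\rho\in C^{2+\alpha}(\Omega):\ \rho>0,\ \int\rho=1\Big\}.
\]
This is an open subset of a translate of the Banach space $E$ of $C^{2+\alpha}$ functions of mean zero, so it is a Baire space. For $\rho_0\in\cX$ the maximum principle gives
\[
e^{-Ct}\min\rho_0\le\rho(t)\le e^{Ct}\max\rho_0,\qquad C=\|\Delta W\|_{L^\infty}.
\]
By standard parabolic theory \cite{LSU} the solution is global and classical. In particular vacuum never forms in finite time.

\begin{theorem}[Long-time behaviour]\label{thm:dyn}
Let $m>2$ and $\beta>0$. For all $\rho_0$ outside a meagre subset of $\cX$, the solution of \eqref{eq:pde} satisfies
\[
\rho(t)\to\rho_\infty\ \text{ in }C^{2+\alpha}(\Omega)\qquad\text{or}\qquad\liminf_{t\to\infty}\,\min_\Omega\rho(t)\le\rho_* .
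\]
If $\beta>\beta_\sharp$, the second alternative holds outside a meagre set. In particular, if $\beta>\beta_\sharp$ and either $m\le3$ or $\hat W\le0$, a generic positive solution has $\liminf_{t\to\infty}\min_\Omega\rho(t)=0$.
\end{theorem}

\begin{proof}
We combine Theorem \ref{thm:main} with Simon's convergence argument \cite{Si} and a stable manifold argument of the kind found in \cite{He}. Write $\psi=f'(\rho)+\beta W\star\rho$, so that
\[
\partial_t\rho=\beta^{-1}\nabla\cdot(\rho\nabla\psi),\qquad\frac{\mathrm d}{\mathrm dt}\cF_\beta^m(\rho)=-\beta^{-2}\int\rho|\nabla\psi|^2 .
\]

\emph{Step 1: a solution that stays away from zero converges.} The solution is bounded uniformly in time by the first part of the proof of \cite[Theorem 5.8]{CG}. If it is also bounded away from zero, parabolic regularity bounds it in every $C^k$ for $t\ge1$. By the dissipation identity there are $t_j\to\infty$ such that $\rho(t_j)$ converges smoothly to a positive stationary solution $\bar\rho$. Let $e(t)=\cF^m_\beta(\rho(t))-\cF^m_\beta(\bar\rho)$. We may assume that $e>0$, since otherwise the solution is eventually stationary.

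The map $\rho-\bar\rho\mapsto\psi-\int\psi$ is analytic near zero in the space of continuous functions of mean zero. Its derivative at zero is the sum of the isomorphism $\xi\mapsto f''(\bar\rho)\xi-\int f''(\bar\rho)\xi$ and a compact operator. By Lemma \ref{lem:LS}, $e^{1-\gamma}\le C\|\psi-\int\psi\|_{L^\infty}$ while $\rho(t)$ is uniformly close to $\bar\rho$. Interpolation with the $C^k$ bounds gives $\|\psi-\int\psi\|_{L^\infty}\le C_\varepsilon\|\nabla\psi\|_{L^2}^{1-\varepsilon}$ for every $\varepsilon\in(0,1)$. So, after decreasing $\gamma$, we have $e^{1-\gamma}\le C\|\nabla\psi\|_{L^2}$, and hence
\[
-\frac{\mathrm d}{\mathrm dt}e^\gamma\ge c\|\nabla\psi\|_{L^2}\ge c'\|\partial_t\rho\|_{H^{-1}}
\]
near $\bar\rho$. The $H^{-1}$ and $C^{2+\alpha}$ topologies agree on the compact closure of $\{\rho(t):t\ge1\}$. Integrating from a large $t_j$ shows that $\rho(t)$ stays near $\bar\rho$ and converges to it.

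\emph{Step 2: the linearised flow.} Let $S:\cX\to\cX$ be the time-one map. By the Schauder estimates and the implicit function theorem it is of class $C^1$. Its derivative $DS(\rho_0)$ is the time-one map of
\[
\partial_tu=\Delta(\mathsf a\,u)+\nabla\cdot(u\nabla W\star\rho+\rho\nabla W\star u),\qquad\mathsf a=\beta^{-1}m\rho^{m-1}.
\]
By parabolic smoothing, $DS(\rho_0)$ is bounded from $L^2$ to $C^{2+\alpha}$, and so it is compact on $E$.

We claim that, for each $n$, the range of $DS^n(\rho_0)$ is $L^2$-dense in $E$. Let $\varphi_n\in L^2$ be orthogonal to the range, and let $\varphi$ solve the adjoint equation on $[0,n]$ with $\varphi(n)=\varphi_n$. Then $\varphi(0)$ is a constant $c$. Constants solve the adjoint equation, and
\[
\|\partial_t\varphi+\nabla\cdot(\mathsf a\nabla\varphi)\|_{L^2}\le C\|\nabla\varphi\|_{L^2}.
\]
Lemma \ref{lem:bu}, applied to $\varphi-c$ with time reversed, gives $\varphi\equiv c$. So $\varphi_n$ is constant, which proves the claim.

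\emph{Step 3: an unstable state traps a nowhere dense set.} Let $\bar\rho\in\cX$ be stationary and not stable. At $\bar\rho$ the linearised equation is
\[
\partial_tu=\beta^{-1}\nabla\cdot\big(\bar\rho\,\nabla(f''(\bar\rho)u+\beta W\star u)\big).
\]
Let $\|u\|_{-1}^2=\langle u,(-\nabla\cdot\bar\rho\nabla)^{-1}u\rangle$. Since $Q_{\bar\rho}(u)\ge c\|u\|_{L^2}^2-C\|u\|_{-1}^2$, the quotient $Q_{\bar\rho}(u)/\|u\|_{-1}^2$ attains its infimum over functions of mean zero. The infimum is negative, and a minimiser is a smooth eigenfunction with positive eigenvalue. So the compact operator $T=DS(\bar\rho)$ has an eigenvalue larger than one.

We can therefore find $\kappa>1$, a small $\sigma>0$, a $T$-invariant splitting $E=E_u\oplus E_c$ with $E_u\ne\{0\}$, and an equivalent norm $\|w\|=\max(\|w_u\|,\|w_c\|)$, such that
\[
\|Tw_u\|\ge(\kappa+\sigma)\|w_u\|,\qquad\|Tw_c\|\le(\kappa-2\sigma)\|w_c\| .
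\]
Every operator within distance $\sigma$ of $T$ maps the open cone $\cC=\{\|w_u\|>\|w_c\|\}$ into itself and expands its vectors by a factor of at least $\kappa$. Choose a closed ball $B\subset\cX$ about $\bar\rho$ on which $\|DS-T\|\le\sigma$, and set
\[
\Gamma=\{y\in B:\ S^jy\in B\text{ for all }j\ge0\}.
\]
Then $\Gamma$ is closed and $S\Gamma\subset\Gamma$. No two points of $\Gamma$ differ by an element of $\cC$, since their iterates would separate exponentially.

Let $\rho_0\in S^{-n}\Gamma$ and $y=S^n\rho_0$. Pick $w\in\cC$, so that $DS(y)w\in\cC$. By Step 2 we can approximate $w$ in $L^2$ by vectors $DS^n(\rho_0)u$, and then $DS^{n+1}(\rho_0)u$ approximates $DS(y)w$ in $E$. So $DS^{n+1}(\rho_0)u\in\cC$ for some $u\in E$. For small $\varepsilon>0$ it follows that
\[
S^{n+1}(\rho_0+\varepsilon u)-S^{n+1}(\rho_0)\in\cC,
\]
and therefore $\rho_0+\varepsilon u\notin S^{-n}\Gamma$. Thus each of the closed sets $S^{-n}\Gamma$ has empty interior.

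\emph{Step 4: conclusion.} Positive stationary solutions are smooth, so they form a separable subset of $\cX$. Those which are not stable are therefore covered by the interiors of countably many balls $B$ from Step 3. Hence the initial data whose solutions converge to one of them form a meagre set $\mathcal N$.

Let $\rho_0\notin\mathcal N$ and suppose that $\liminf_{t\to\infty}\min\rho(t)>\rho_*$. By Step 1, $\rho(t)$ converges to a stationary solution $\bar\rho$ with $\min\bar\rho>\rho_*$. This solution is stable, so $\bar\rho=\rho_\infty$ by Theorem \ref{thm:main}. If $\beta>\beta_\sharp$ this is impossible, because $\rho_\infty$ is not stable.
\end{proof}

\section{The mesa limit $m\to\infty$}\label{sec:mesa}

It is asked in \cite[Section 7.2]{CG} what becomes of the continuity of the transition as $m\to\infty$. For negative definite potentials the answer depends on the norm: the jump disappears in $L^1$ and persists in $L^\infty$.

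\begin{proposition}\label{prop:mesa}
Let $\hat W\le0$ and $W\not\equiv0$. For $m\ge4$ let $\rho_m$ be a nonconstant minimiser at the transition point, which exists by Theorem \ref{thm:pt}. Then, with $C$ depending only on $W$,
\[
\|\rho_m-\rho_\infty\|_{L^\infty}\ge1,\qquad0<|\{\rho_m=0\}|\le\|\rho_m-\rho_\infty\|_{L^1}\le\frac Cm .
\]
\end{proposition}

\begin{proof}
In view of Theorem \ref{thm:pt}, only the last inequality needs proof. Let $2\delta=\|\rho_m-1\|_{L^1}$ and $\omega=|\{\rho_m>1\}|\in(0,1)$. Since $\cF^m_{\beta_c}(\rho_m)=0$ and $\beta_c\le m/\mu$,
\[
\int\rho_m^m\le1+(m-1)\beta_c\cdot\tfrac12\|W\|_{L^\infty}(2\delta)^2\le1+\frac{2\|W\|_{L^\infty}}{\mu}(m\delta)^2 .
\]
On the other hand, Jensen's inequality on $\{\rho_m>1\}$ and Taylor's theorem give
\[
\int\rho_m^m\ge\omega\Big(1+\frac\delta\omega\Big)^m\ge\frac{m(m-1)(m-2)}6\,\frac{\delta^3}{\omega^2}\ge\frac{(m\delta)^3}{16}.
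\]
Together these inequalities bound $m\delta$.
\end{proof}

\section{Proof of the instability theorem}\label{sec:proof}

The proof has two parts. We first construct the test functions on a single circle. We then assemble them over the orbits and sum the second variation.

\subsection{Test functions on the circle}

We identify $\T$ with the boundary of the unit disc $\D$, write $\mathrm dA$ for area measure on $\D$, and write $P[u]$ for the harmonic extension of $u$. For a real function $u$ on $\T$ let
\[
u_+(z)=\sum_{k\ge1}\hat u(k)z^k,\qquad\text{so that}\qquad P[u]=\hat u(0)+2\Re u_+ .
\]
For real Lipschitz functions $u$ and $w$ we have
\begin{equation}\label{eq:dir}
D(u,w):=\Re\sum_{k\ge1}k\,\hat u(k)\overline{\hat w(k)}=\frac1\pi\Re\int_\D u_+'\overline{w_+'}\dd A=\frac1{4\pi}\int_\D\nabla P[u]\cdot\nabla P[w]\dd A .
\end{equation}

Let $\Phi$ and $g$ be as in Theorem \ref{thm:abstract}, and let $u:\T\to(a,b]$ be Lipschitz. The function $h=\log g(u)$ is Lipschitz, so its Fourier series converges absolutely. The outer function (cf.\ \cite{Du})
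\[
G=\exp\big(\tfrac12\hat h(0)+h_+\big)
\]
is holomorphic in $\D$, and it is continuous and nowhere zero on $\overline\D$. It satisfies
\begin{equation}\label{eq:G}
|G|^2=g(u)\ \text{ on }\T,\qquad|G|^2=e^{P[\log g(u)]}\ \text{ in }\D .
\end{equation}
We define
\[
B(z)=\int_0^zG\,u_+'=\sum_{k\ge1}B_kz^k,\qquad\xi_n[u]=\frac1G\sum_{k\ge n}B_kz^k\qquad(n\ge1).
\]
Since $B'=Gu_+'$ belongs to the Hardy space $H^2$, we have $\sum k^2|B_k|^2<\infty$, and each $\xi_n[u]$ is continuous on $\overline\D$. We regard it as a function on $\T$. The construction commutes with rotations, and it gives $\xi_n[u]=0$ when $u$ is constant.

\begin{lemma}\label{lem:test}
The functions $\xi_n=\xi_n[u]$ have the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\hat\xi_n(k)=0$ for $k<n$.
\item The series $\sum_{n\ge1}\xi_n$ converges in $L^2(\T)$ to $\sum_{k\ge1}k\hat u(k)e^{ik\theta}$. Its partial sums have norm at most $(\max g(u)/\min g(u))^{1/2}\|u'\|_{L^2}$.
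\item We have
\[
\sum_{n\ge1}\int_\T g(u)|\xi_n|^2\dd\theta=D(u,\Phi(u))-\cJ[u],
\]
where
\begin{equation}\label{eq:J}
\cJ[u]:=\frac1\pi\int_\D\Big(g(P[u])-e^{P[\log g(u)]}\Big)|u_+'|^2\dd A .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The function $\xi_n$ is holomorphic in $\D$ and vanishes to order at least $n$ at the origin.

(b) We have $\sum_{n\le M}\xi_n=G^{-1}\sum_k\min(k,M)B_kz^k$. The last sum has $L^2$ norm at most $\|Gu_+'\|_{L^2(\T)}$, and it converges in $L^2$ to $zB'=zGu_+'$.

(c) By \eqref{eq:G} and Parseval's identity,
\[
\sum_{n\ge1}\int_\T g(u)|\xi_n|^2\dd\theta=\sum_{k\ge1}k|B_k|^2=\frac1\pi\int_\D|B'|^2\dd A=\frac1\pi\int_\D e^{P[\log g(u)]}|u_+'|^2\dd A .
\]
Let $U=P[u]\in H^1(\D)$. The functions $\Phi(U)$ and $P[\Phi(u)]$ belong to $H^1(\D)$ and have the same trace. As $U$ is harmonic and $|\nabla U|^2=4|u_+'|^2$, \eqref{eq:dir} gives
\[
D(u,\Phi(u))=\frac1{4\pi}\int_\D\nabla U\cdot\nabla\Phi(U)\dd A=\frac1\pi\int_\D g(U)|u_+'|^2\dd A .
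\]
Subtracting the two identities proves (c).
\end{proof}

Log-concavity enters only through the next lemma.

\begin{lemma}\label{lem:jensen}
Let $u:\T\to[a,b]$ be continuous, and define $\cJ[u]$ by \eqref{eq:J}, with $e^{-\infty}=0$. Then the integrand in \eqref{eq:J} is nonnegative. If $u$ is nonconstant, then $\cJ[u]\in(0,\infty]$.
\end{lemma}

\begin{proof}
If $u$ is constant the integrand is zero. Otherwise $P[u](z)\in(a,b)$ for every $z\in\D$. The Poisson kernel is a strictly positive probability density and $\log g$ is strictly concave. So Jensen's inequality gives
\[
P[\log g(u)](z)<\log g(P[u](z)).
\]
Finally, $u_+'$ is holomorphic and not identically zero, so its zeros are isolated.
\end{proof}

\subsection{Proof of Theorem \ref{thm:abstract}}

We extend $A$ to complex-valued functions and set
\[
Q(\xi)=\int_Xg(\rho)|\xi|^2\dd x-\langle A\xi,\xi\rangle .
\]
Since the action preserves the measure, $\int_Xw\dd x=\int_X\int_\T w_x\dd\theta\dd x$ for every integrable $w$. The operators $\Pi_kw(x):=\widehat{w_x}(k)$, $k\in\Z$, are mutually orthogonal projections on $L^2(X)$, and they commute with $A$. We write
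\[
\Pi_{\ge n}=\sum_{k\ge n}\Pi_k,\qquad\cD(u,w)=\Re\sum_{k\ge1}k\langle\Pi_ku,\Pi_kw\rangle,\qquad\|\partial w\|^2=\int_X\|w_x'\|_{L^2(\T)}^2\dd x .
\]
If $\|\partial w\|<\infty$, the series defining $\cD$ converges absolutely and
\begin{equation}\label{eq:Dbound}
|\cD(u,w)|\le\|u\|_{L^2}\|\partial w\| .
\end{equation}

\emph{Step 1: the test functions.} For small $\varepsilon>0$ let $u=u^\varepsilon=\max(\rho,a+\varepsilon)$. If $\min\rho>a$, this is simply $\rho$. By (H1), $g(\rho)\le g(u)$. By (H2), the functions
\[
u_x=\Phi^{-1}\big(\max(v_x,\Phi(a+\varepsilon))\big)
\]
are uniformly Lipschitz for $x$ in an invariant set of full measure. For such $x$ let $\Xi_n(x)$ be the value of $\xi_n[u_x]$ at $\theta=0$, and let $\Xi_n=0$ elsewhere. This function is measurable, being a pointwise limit of continuous functions of finitely many Fourier coefficients of $u_x$ and $\log g(u_x)$. As the construction commutes with rotations, $(\Xi_n)_x=\xi_n[u_x]$.

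We integrate Lemma \ref{lem:test} over $x$, using dominated convergence for part (b). This gives
\begin{equation}\label{eq:Xi1}
\Pi_{\ge n}\Xi_n=\Xi_n,\qquad\sum_{n\ge1}\Xi_n=\sum_{k\ge1}k\,\Pi_ku\quad\text{in }L^2(X),
\end{equation}
and
\begin{equation}\label{eq:Xi2}
\sum_{n\ge1}\int_Xg(\rho)|\Xi_n|^2\dd x\le\sum_{n\ge1}\int_Xg(u)|\Xi_n|^2\dd x=\cD(u,\Phi(u))-\int_X\cJ[u_x]\dd x .
\end{equation}
In particular $\sum_n\|\Xi_n\|_{L^2}^2<\infty$.

\emph{Step 2: the nonlocal term.} We expand the inequality
\[
\big\langle A(\Xi_n-\Pi_{\ge n}\rho),\,\Xi_n-\Pi_{\ge n}\rho\big\rangle\ge0 .
\]
Since $A$ commutes with $\Pi_{\ge n}$ and $\Pi_{\ge n}\Xi_n=\Xi_n$, we obtain
\[
\langle A\Xi_n,\Xi_n\rangle\ge2\Re\langle\Xi_n,A\rho\rangle-\Re\langle\Pi_{\ge n}\rho,A\rho\rangle .
\]
Both $\Xi_n$ and $\Pi_{\ge n}\rho$ have mean zero on almost every orbit, and both vanish on the orbits where $\rho$ is constant. By (H3) we may therefore replace $A\rho$ by $v$ on the right-hand side. Summing over $n$ and using \eqref{eq:Xi1}, we find
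\begin{equation}\label{eq:nonlocal}
\sum_{n\ge1}\langle A\Xi_n,\Xi_n\rangle\ge2\cD(u,v)-\cD(\rho,v).
\end{equation}

\emph{Step 3: conclusion.} Subtracting \eqref{eq:nonlocal} from \eqref{eq:Xi2} gives
\begin{equation}\label{eq:trace}
\sum_{n\ge1}Q(\Xi_n)\le\Big[\cD(u^\varepsilon,\Phi(u^\varepsilon))-2\cD(u^\varepsilon,v)+\cD(\rho,v)\Big]-\int_X\cJ[u^\varepsilon_x]\dd x .
\end{equation}
If $\min\rho>a$, the bracket is zero, and the right-hand side is negative by Lemma \ref{lem:jensen}.

In general we let $\varepsilon\to0$. Then $u^\varepsilon\to\rho$ uniformly. Also $\Phi(u^\varepsilon_x)'=v_x'\mathbf 1_{\{\rho_x>a+\varepsilon\}}$ a.e., and $v_x'=0$ a.e.\ on $\{\rho_x=a\}$, so $\|\partial(\Phi(u^\varepsilon)-v)\|\to0$. By \eqref{eq:Dbound} the bracket in \eqref{eq:trace} tends to zero. The nonnegative integrand of $\cJ[u_x^\varepsilon]$ converges pointwise to that of $\cJ[\rho_x]$; for the term $P[\log g(u_x^\varepsilon)]$ this follows from monotone convergence. Fatou's lemma and Lemma \ref{lem:jensen} yield
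\[
\liminf_{\varepsilon\to0}\int_X\cJ[u_x^\varepsilon]\dd x\ge\int_X\cJ[\rho_x]\dd x>0 .
\]
So the right-hand side of \eqref{eq:trace} is negative for small $\varepsilon$, and then $Q(\Xi_n)<0$ for some $n$. Since $Q(\Xi_n)=Q(\Re\Xi_n)+Q(\operatorname{Im}\Xi_n)$, the real or the imaginary part of $\Xi_n$ is the required function $\xi$. \qed

\appendix
\section{Some useful results}

The following two results are used in the proof of Theorem \ref{thm:dyn} only. The first is a form of the \L ojasiewicz--Simon inequality \cite{Si}; see \cite[Theorem 2]{FM}.

\begin{lemma}\label{lem:LS}
Let $Y$ be a Banach space continuously embedded in a Hilbert space $H$. Let $\cE$ be a $C^2$ function near $\bar y\in Y$ such that $\cE'(y)\xi=\langle M(y),\xi\rangle_H$, where $M$ is real analytic with values in $Y$. Assume that $M(\bar y)=0$ and that $M'(\bar y)$ is Fredholm of index zero. Then there are $\gamma\in(0,\frac12]$ and $C>0$ such that
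\[
|\cE(y)-\cE(\bar y)|^{1-\gamma}\le C\|M(y)\|_Y
\]
for all $y$ in a neighbourhood of $\bar y$.
\end{lemma}

The second is the backward uniqueness theorem of Lions and Malgrange \cite{LM}.

\begin{lemma}\label{lem:bu}
Let $\mathsf a\in C^1(\Omega\times[0,T])$ be positive. Let $\varphi\in C([0,T];L^2)$ belong to $L^2(\tau,T;H^2)\cap H^1(\tau,T;L^2)$ for every $\tau>0$, and assume that
\[
\|\partial_t\varphi-\nabla\cdot(\mathsf a\nabla\varphi)\|_{L^2}\le C\|\varphi\|_{H^1}\qquad\text{for a.e.\ }t .
\]
If $\varphi(T)=0$, then $\varphi\equiv0$.
\end{lemma}

\begin{thebibliography}{99}

\bibitem{CCWWZ} J.~A. Carrillo, X.~Chen, Q.~Wang, Z.~Wang and L.~Zhang, Phase transitions and bump solutions of the Keller--Segel model with volume exclusion, \emph{SIAM J. Appl. Math.} 80 (2020), 232--261.

\bibitem{CCY} J.~A. Carrillo, K.~Craig and Y.~Yao, Aggregation-diffusion equations: dynamics, asymptotics, and singular limits, in \emph{Active Particles, Vol.~2}, Birkh\"auser, 2019, 65--108.

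\bibitem{CG} J.~A. Carrillo and R.~S. Gvalani, Phase transitions for nonlinear nonlocal aggregation-diffusion equations, \emph{Comm. Math. Phys.} 382 (2021), 485--545. Numbering as in arXiv:1912.01965.

\bibitem{CGPS} J.~A. Carrillo, R.~S. Gvalani, G.~A. Pavliotis and A.~Schlichting, Long-time behaviour and phase transitions for the McKean--Vlasov equation on the torus, \emph{Arch. Ration. Mech. Anal.} 235 (2020), 635--690.

\bibitem{CH} R.~G. Casten and C.~J. Holland, Instability results for reaction diffusion equations with Neumann boundary conditions, \emph{J. Differential Equations} 27 (1978), 266--273.

\bibitem{ChC} P.-H. Chavanis and A.~Campa, Inhomogeneous Tsallis distributions in the HMF model, \emph{Eur. Phys. J. B} 76 (2010), 581--611.

\bibitem{CKY} L.~Chayes, I.~Kim and Y.~Yao, An aggregation equation with degenerate diffusion: qualitative property of solutions, \emph{SIAM J. Math. Anal.} 45 (2013), 2995--3018.

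\bibitem{CP} L.~Chayes and V.~Panferov, The McKean--Vlasov equation in finite volume, \emph{J. Stat. Phys.} 138 (2010), 351--380.

\bibitem{Du} P.~L. Duren, \emph{Theory of $H^p$ Spaces}, Academic Press, 1970.

\bibitem{FM} P.~M.~N. Feehan and M.~Maridakis, \L ojasiewicz--Simon gradient inequalities for analytic and Morse--Bott functions on Banach spaces, \emph{J. Reine Angew. Math.} 765 (2020), 35--67.

\bibitem{FP} R.~C. Fetecau and H.~Park, Stability of equilibria of an aggregation-diffusion energy on sphere, arXiv:2608.26415 (2026).

\bibitem{FPV} R.~C. Fetecau, H.~Park and V.~Vaidya, Global energy minimizers for a diffusion-aggregation model on sphere, arXiv:2509.23227 (2025).

\bibitem{GM} M.~E. Gurtin and H.~Matano, On the structure of equilibrium phase transitions within the gradient theory of fluids, \emph{Quart. Appl. Math.} 46 (1988), 301--317.

\bibitem{He} D.~Henry, \emph{Geometric Theory of Semilinear Parabolic Equations}, Lecture Notes in Math. 840, Springer, 1981.

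\bibitem{LSU} O.~A. Lady\v zenskaja, V.~A. Solonnikov and N.~N. Ural'ceva, \emph{Linear and Quasi-linear Equations of Parabolic Type}, Amer. Math. Soc., 1968.

\bibitem{LP} R.~S. Laugesen and M.~C. Pugh, Linear stability of steady states for thin film and Cahn--Hilliard type equations, \emph{Arch. Ration. Mech. Anal.} 154 (2000), 3--51.

\bibitem{LS} H.~B. Lawson and J.~Simons, On stable currents and their application to global problems in real and complex geometry, \emph{Ann. of Math.} 98 (1973), 427--450.

\bibitem{LM} J.-L. Lions and B.~Malgrange, Sur l'unicit\'e r\'etrograde dans les probl\`emes mixtes paraboliques, \emph{Math. Scand.} 8 (1960), 277--286.

\bibitem{Ma} H.~Matano, Asymptotic behavior and stability of solutions of semilinear diffusion equations, \emph{Publ. Res. Inst. Math. Sci.} 15 (1979), 401--454.

\bibitem{Si} L.~Simon, Asymptotics for a class of non-linear evolution equations, with applications to geometric problems, \emph{Ann. of Math.} 118 (1983), 525--571.

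\end{thebibliography}

\end{document}
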